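# Key Capacity of Stationary Gaussian Processes with Interactive Communication: A One-Bit Approximation and an Exact Positivity Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secret key agreement from multivariate stationary Gaussian processes, with an eavesdropper and any number of rounds of public discussion. We determine the communication-rate–key-rate tradeoff to within one bit per coordinate of one terminal's observation, for all spectra and all communication rates. A single message comes within this gap, and the constant one cannot be improved. We then determine exactly when the key capacity is positive, provided that the row space of one terminal's cross-spectrum with the eavesdropper contains that of the other. This always holds for a scalar eavesdropper. For scalar processes, the capacity is zero if and only if $S_{XY}S_Z$ lies on the line segment from $0$ to $S_{XZ}S_{ZY}$ at every frequency. Thus any mismatch in the phases of the cross-spectra yields a key, however strong the eavesdropper is, and the triples of processes that yield no key form a nowhere dense set.

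## I. Introduction

In the source model of Maurer [2] and Ahlswede and Csiszár [3], two terminals observe correlated sources and talk in public. Their aim is a key that is hidden from an eavesdropper who has a correlated observation of her own.

For Gaussian sources the problem is well understood when only one message is sent. Watanabe and Oohama solved the scalar memoryless case [4] and reduced the vector case to a matrix optimization [5]. Liu, Cuff and Verdú [1] gave a water-filling formula for scalar stationary processes. That formula depends only on the magnitudes of two cross-spectra, and it vanishes when the eavesdropper is better correlated with the sender than the receiver is at every frequency.

The two-way tradeoff was left open in [4]. Interaction can produce a key when no single message can [2]. This raises two questions. How much can interaction add? And for which spectra is key agreement possible at all?

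We answer the first question up to a sharp additive constant. Theorem 1 shows that unlimited interaction adds at most one bit per sample and per coordinate of the sender's observation. In particular, the formula of [1] is within one bit of the fully interactive optimum at every communication rate.

Theorem 2 answers the second question exactly for the processes considered in [1], and for a large class of multivariate processes. In the scalar case the answer depends on the complex number

$$
\kappa(\omega)=\frac{S_{XY}(\omega)S_Z(\omega)}{S_{XZ}(\omega)S_{ZY}(\omega)} .
$$

A key exists if and only if $\kappa(\omega)\notin[0,1]$ for some $\omega$. The phase of $\kappa$ does not appear in the one-way formula, but it is decisive here. By multiplying $m$ of their observations, the terminals replace $\kappa$ by $\kappa^m$. If the phase is nonzero, some power has negative real part, and advantage distillation then succeeds.

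We do not obtain the exact interactive tradeoff. We also leave positivity undecided for some sources in which the eavesdropper has more coordinates than either terminal. Section VI describes these limits.

The proofs build on earlier work as follows.

- The converse introduces an auxiliary observer, an idea due to Renner and Wolf [9] and Gohari and Anantharam [10], which extends the intrinsic information bound [3], [8].
- Communication is controlled by the symmetric strong data processing inequality. It was introduced in [6] and proved for Gaussian vectors by Hadar, Liu, Polyanskiy and Shayevitz [7].
- Positivity of the key capacity for finite memoryless sources has multi-letter characterizations by Orlitsky and Wigderson [11] and by Gohari, Günlü and Kramer [12]. The last stage of our protocol is the swapping code of [12], a form of Maurer's repetition code [2].
- Multiplying observations is analogous to taking parity checks. Pauwels, Gisin and Renner [13] used ternary parity checks to distill keys from certain discrete sources.
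- Advantage distillation has been applied to Gaussian quantum states [14] and to a binary satellite signal in Gaussian noise [15].

*Organization.* Section II defines the model and states the known results that we use. Section III gives the main results. Section IV proves the converse bounds and Theorem 1. Section V proves the achievability part of Theorem 2, with two lemmas deferred to the appendices. Section VI discusses what remains open.

## II. Preliminaries

Logarithms are to base 2. A star denotes the conjugate transpose, and $\preceq$ is the positive semidefinite order.

### A. Key Generation with Interactive Communication: Basic Setup

Terminals A and B observe $X^n$ and $Y^n$, and the eavesdropper observes $Z^n$. Each terminal has private randomness, independent of everything else. The terminals exchange finitely many public messages, and the number of rounds may depend on $n$. The transcript $F$ takes values in a finite set $\mathcal F$. Terminal A then computes $K\in\mathcal K$, and terminal B computes $\hat K\in\mathcal K$.

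A pair $(R,r)$ is achievable if some sequence of protocols satisfies

$$
\limsup_n\tfrac1n\log|\mathcal F|\le r,\qquad \liminf_n\tfrac1n\log|\mathcal K|\ge R,
$$

$$
\mathbb P[K\ne\hat K]\to0,\qquad \log|\mathcal K|-H(K|F,Z^n)\to0 .
$$

Let $R_\leftrightarrow(r)$ be the supremum of achievable $R$. Let $R_\to(r)$ be the same supremum when $F$ is a single message from A to B. We allow $r=\infty$, and call $C_\leftrightarrow:=R_\leftrightarrow(\infty)$ the key capacity.

### B. Stationary Gaussian Sources

The sources $\mathbb X,\mathbb Y,\mathbb Z$ are real, zero-mean, jointly stationary Gaussian processes of dimensions $d_X,d_Y,d_Z$. As in [1], they belong to the Wiener class: for $V_t=(X_t,Y_t,Z_t)$, the matrices $\mathbf R(l)=\mathbb E[V_{t+l}V_t^\top]$ are absolutely summable.

We assume throughout that the spectral density $S(\omega)=\sum_l\mathbf R(l)e^{-il\omega}$ is positive definite at every $\omega$. Its blocks are written $S_X$, $S_{XY}$, and so on. Conditional spectra are Schur complements, for example

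$$
S_{X|Y}=S_X-S_{XY}S_Y^{-1}S_{YX}.
$$

Memoryless vector sources are the case of constant $S$.

### C. Known Results

Write $\imath_{U;X}$ for the information density. The first fact is the one-shot bound [1, Theorem 7], in the asymptotic form used in Section V of that paper. It holds for arbitrary sources.

**Fact 1.** Let $U_n-X^n-(Y^n,Z^n)$ be Markov chains, and let $I_X\ge I_Y>I_Z$ be constants. Suppose that, for every $\delta>0$, the probabilities of the events

$$
\imath_{U_n;X^n}>n(I_X+\delta),\qquad \imath_{U_n;Y^n}<n(I_Y-\delta),\qquad \imath_{U_n;Z^n}>n(I_Z+\delta)
$$

decay exponentially in $n$. Then $(I_Y-I_Z,\;I_X-I_Y)$ is achievable with a single message from A to B.

**Fact 2** (multivariate Kolmogorov–Szegő formula [16])**.** Suppose that a stationary Gaussian process has a measurable spectral density $S_V$ with $c\mathbf I\preceq S_V\preceq c^{-1}\mathbf I$ for some $c>0$. Then

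$$
\frac1n h(V^n)\to\frac1{4\pi}\int_{-\pi}^{\pi}\log\det(2\pi eS_V)\,d\omega .
$$

Consequently, for sub-processes of such a process,

$$
\frac1n I(V_1^n;V_2^n|V_3^n)\to\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{\det S_{V_1|V_3}}{\det S_{V_1|V_2V_3}}\,d\omega .
$$

We write limits of this kind as $I(\mathbb V_1;\mathbb V_2|\mathbb V_3)$.

**Fact 3** (symmetric strong data processing inequality [7])**.** Let $(X,Y)$ consist of finitely many independent standard Gaussian pairs with correlation $\rho$. For the transcript $\Pi$ of any randomized interactive protocol between the holders of $X$ and $Y$,

$$
I(X;Y)-I(X;Y|\Pi)\le\rho^2 I(X,Y;\Pi).
$$

## III. Main Results

### A. The Key-Communication Function to Within One Bit

Put $d=d_X$. For $\nu>0$ define

$$
\Phi(\nu):=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{\det\big(S_{X|Z}+\nu S_{X|Y}\big)}{\det\big((1+\nu)S_{X|Y}\big)}\,d\omega .
$$

For $r\in(0,\infty]$ define

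$$
\nu_r:=\begin{cases}\big(2^{2r/d}-1\big)^{-1},& r<d/2,\\ 1,& r\ge d/2 .\end{cases}
$$

**Theorem 1.** *For every source as in Section II-B and every $r\in(0,\infty]$,*

$$
\Phi(\nu_r)\le R_\to(r)\le R_\leftrightarrow(r)\le\Phi(\nu_r)+d. \tag{1}
$$

*For each $d$, the supremum of $R_\leftrightarrow(r)-R_\to(r)$ over sources and rates equals $d$.*

*Remark 1.* For scalar processes, $R_\to(r)$ is the water-filling function of [1, Theorem 6]. In that case

$$
\Phi(\nu)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\Big(1+\frac{\beta(\omega)}{1+\nu}\Big)d\omega,
$$

where $\beta=S_{X|Z}/S_{X|Y}-1$ is the function that appears in [1].

*Remark 2.* The gap does not depend on $d_Y$, $d_Z$ or the spectra. The scheme that attains $\Phi(\nu_r)$ divides the communication equally among all frequencies and coordinates. Water-filling, reversal of the direction of communication, and interaction together add at most $d$ bits to it.

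### B. Positivity of the Key Capacity

At each frequency define

$$
\mathbf G:=S_{XZ}S_Z^{-1/2},\qquad \mathbf H:=S_{YZ}S_Z^{-1/2}.
$$

**Definition 1.** A frequency is *screened* if $S_{XY}=\mathbf G\mathbf Q\mathbf H^*$ for some Hermitian $\mathbf Q$ with $\mathbf 0\preceq\mathbf Q\preceq\mathbf I$. It is *nested* if the row space of one of $S_{XZ}$, $S_{YZ}$ contains that of the other.

At a screened frequency, the eavesdropper can filter and add noise to her observation so that it explains all the correlation between the terminals. Screening is a semidefinite feasibility condition. A frequency is nested whenever $S_{XZ}$ or $S_{YZ}$ has rank $d_Z$. Every frequency is nested if $d_Z=1$.

**Theorem 2.**

1. *If every frequency is screened, then $C_\leftrightarrow=0$.*
2. *If some frequency is nested and not screened, then $R_\leftrightarrow(r)>0$ for every $r>0$. This remains true if the eavesdropper observes the entire process $\mathbb Z$.*

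*In particular, if the nested frequencies are dense, then $C_\leftrightarrow=0$ if and only if every frequency is screened.*

The last assertion follows from the first two. Indeed, the screened frequencies form a closed set, because $S$ is continuous and $\mathbf Q$ ranges over a compact set.

**Corollary 1.** *Let $d_Z=1$, with $d_X$ and $d_Y$ arbitrary. Then $C_\leftrightarrow=0$ if and only if for every $\omega$ there is $\tau\in[0,1]$ with*

$$
S_{XY}(\omega)S_Z(\omega)=\tau\,S_{XZ}(\omega)S_{ZY}(\omega). \tag{2}
$$

**Example 1.** Let $\mathbb Z$ be white with unit variance, and let $X_t=Z_t+D_t$ and $Y_t=Z_t+E_t$. Here $\mathbb D$ and $\mathbb E$ are unit-variance white processes, jointly independent of $\mathbb Z$. Their only nonzero cross-correlations are

$$
\mathbb E[D_tE_t]=-\tfrac12,\qquad \mathbb E[D_{t+1}E_t]=\epsilon,\qquad \mathbb E[D_{t-1}E_t]=-\epsilon,
$$

with $|\epsilon|<\sqrt3/4$. Then $\kappa(\omega)=\frac12-2i\epsilon\sin\omega$.

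At every frequency, the squared coherence between the terminals is below $1/4$, while that between either terminal and the eavesdropper is $1/2$. By [1], no one-way protocol in either direction has positive rate. By Corollary 1, the key capacity is zero for $\epsilon=0$ and positive for every other $\epsilon$.

**Corollary 2.**

1. *Among triples of scalar processes, those with $C_\leftrightarrow=0$ form a closed, nowhere dense set in the norm $\sum_l\|\mathbf R(l)\|$.*
2. *Among memoryless vector sources with $2\le d_Z\le\min\{d_X,d_Y\}$, Lebesgue-almost every covariance matrix has $C_\leftrightarrow>0$.*

*Proof.* 1) Condition (2) is preserved under uniform limits of spectra, so the set is closed. At $\omega=\pi/2$, it confines $S_{XY}$ to a fixed line through the origin. At least one of the perturbations $S_{XY}+\epsilon$ and $S_{XY}+i\epsilon\sin\omega$ leaves that line, for every small $\epsilon\neq0$.

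2) For almost every covariance matrix, $\mathbf G$ and $\mathbf H$ have rank $d_Z$, so every frequency is nested. Screening then forces the real matrix $\mathbf G^+S_{XY}(\mathbf H^+)^\top$ to be symmetric, where $+$ denotes the pseudoinverse. Since $d_Z\ge2$, this is a nontrivial linear constraint on $S_{XY}$. ∎

*Remark 3.* Discrete sources can have zero key capacity even though no processing of the eavesdropper's observation decouples the terminals [13]. This is called bound information. When the nested frequencies are dense, it does not occur for Gaussian processes: if $C_\leftrightarrow=0$, the proof in Section IV-C gives degraded versions $\mathbb J$ of $\mathbb Z$ with $I(\mathbb X;\mathbb Y|\mathbb J)$ arbitrarily small.

## IV. Converse Bounds and Proof of Theorem 1

### A. A Bound with an Auxiliary Observer

**Lemma 1.** *Consider any protocol for a source $(X,Y,Z)$. Let $J$ be such that $(X,Y,Z,J)$ is independent of the private randomness and $I(X;Y|J)<\infty$. Then*

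$$
H(K|F,Z)\le I(X,Y;J|Z)+I(X;Y|J)+H(K|\hat K). \tag{3}
$$

*Suppose also that $(X,Y,J)$ is jointly Gaussian, and that all squared canonical correlations of $X$ and $Y$ given $J$ are at most $\nu/(1+\nu)$. Then*

$$
H(K|F,Z)\le I(X,Y;J|Z)+\nu\log|\mathcal F|+(1+\nu)H(K|\hat K). \tag{4}
$$

*Proof.* The pair $(K,F)$ is a function of $(X,Y)$ and the private randomness. Therefore

$$
H(K|F,Z)\le H(K|F,J)+I(K,F;J|Z)\le H(K|F,J)+I(X,Y;J|Z). \tag{5}
$$

To bound $H(K|F,J)$, first consider a protocol run on an arbitrary pair $(X,Y)$ with finite mutual information. Regard $K$ as one more message from A. If A sends $M$ after the partial transcript $M^-$, then $M-(X,M^-)-Y$ is a Markov chain, so

$$
I(X;Y|M^-)-I(X;Y|M^-,M)=I(M;Y|M^-)\ge0 .
$$

The symmetric statement holds for B. Summing over all messages and keeping only the last term gives

$$
I(X;Y)-I(X;Y|F,K)\ge I(K;Y|F)\ge H(K|F)-H(K|\hat K). \tag{6}
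$$

The last step uses the Markov chain $K-(Y,F)-\hat K$.

Apply (6) to the law of $(X,Y)$ given $J=j$, and average over $j$. This gives $H(K|F,J)\le I(X;Y|J)+H(K|\hat K)$, which with (5) proves (3).

For (4), put $\rho^2=\nu/(1+\nu)$ and fix $J=j$. Invertible affine maps at the two terminals turn $(X,Y)$ into independent standard pairs with correlations in $[0,\rho]$, together with independent unpaired coordinates. The terminals can simulate all of these locally from pairs with correlation exactly $\rho$. So the protocol is also a randomized protocol for such pairs.

Apply (6) and Fact 3 to those pairs, with $\Pi=(F,K)$, and average over $j$:

$$
H(K|F,J)-H(K|\hat K)\le\rho^2H(F,K|J)\le\rho^2\big(\log|\mathcal F|+H(K|F,J)\big).
$$

Rearranging and using (5) proves (4). ∎

By Fano's inequality, $H(K|\hat K)\le1+\mathbb P[K\ne\hat K]\log|\mathcal K|$. The terms $H(K|\hat K)$ in (3) and (4) therefore do not affect achievable rates.

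### B. Proof of Theorem 1

Fix $\nu>0$. Let $\mathbb N$ be a stationary Gaussian process, independent of the sources, with spectrum $\nu S_{X|Y}$. Put $\mathbb U=\mathbb X+\mathbb N$. This one process serves both as the test channel output and as the auxiliary observer. Fact 2 gives

$$
I(\mathbb U;\mathbb X)-I(\mathbb U;\mathbb Y)=\tfrac d2\log\big(1+\tfrac1\nu\big), \tag{7}
$$

$$
I(\mathbb U;\mathbb Y)-I(\mathbb U;\mathbb Z)=\Phi(\nu), \tag{8}
$$

$$
I(\mathbb X,\mathbb Y;\mathbb U|\mathbb Z)=\Phi(\nu)+\tfrac d2\log\big(1+\tfrac1\nu\big). \tag{9}
$$

*Achievability.* Consider two jointly Gaussian vectors with canonical correlations $\rho_j$. Their information density, minus its mean, has the law of

$$
\frac{\log e}{2}\sum_j\rho_j\big(\gamma_j^2-\gamma_j'^2\big),
$$

where the $\gamma_j,\gamma_j'$ are independent standard normal variables. For $|t|<1/2$,

$$
\mathbb E\,e^{t\rho_j(\gamma_j^2-\gamma_j'^2)}=(1-4t^2\rho_j^2)^{-1/2}\le(1-4t^2)^{-1/2}.
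$$

If one of the vectors is $U^n$, the sum has at most $nd$ terms. By the Chernoff bound, a deviation of size $n\delta$ then has exponentially small probability.

Thus Fact 1 applies whenever $\Phi(\nu)>0$. By (7) and (8), the key rate $\Phi(\nu)$ is achievable with one message of rate $\frac d2\log(1+1/\nu)$. For $\nu=\nu_r$ this rate is at most $r$. This proves the first inequality in (1), which is trivial if $\Phi(\nu_r)\le0$.

*Converse.* Write $\Sigma$ for covariance matrices. The process $\mathbb X-\mathbb E[\mathbb X|\mathbb Y]$ has spectrum $S_{X|Y}$, and conditioning on fewer variables increases a Gaussian conditional covariance. Hence

$$
\Sigma_{N^n}=\nu\,\Sigma_{X^n|\mathbb Y}\preceq\nu\,\Sigma_{X^n|Y^n}.
$$

Also $\Sigma_{X^n|U^n}\preceq\Sigma_{N^n}$. It follows that

$$
\Sigma_{X^n|U^nY^n}=\big(\Sigma_{X^n|Y^n}^{-1}+\Sigma_{N^n}^{-1}\big)^{-1}\succeq\frac{\Sigma_{N^n}}{1+\nu}\succeq\frac{\Sigma_{X^n|U^n}}{1+\nu}.
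$$

So the squared canonical correlations of $X^n$ and $Y^n$ given $U^n$ are at most $\nu/(1+\nu)$. In particular, $I(X^n;Y^n|U^n)\le\frac{nd}2\log(1+\nu)$.

Lemma 1 with $J=U^n$, together with (9), now gives, for every $\nu>0$,

$$
R_\leftrightarrow(r)\le\Phi(\nu)+\tfrac d2\log\big(1+\tfrac1\nu\big)+\min\Big\{\nu r,\ \tfrac d2\log(1+\nu)\Big\}. \tag{10}
$$

If $r\ge d/2$, take $\nu=1$. The last two terms of (10) are each at most $d/2$.

If $r<d/2$, take $\nu=\nu_r>1$, so that $r=\frac d2\log(1+1/\nu)$. The last two terms then sum to at most $\frac d2(1+\nu)\log(1+1/\nu)$. The function $(1+\nu)\ln(1+1/\nu)$ has derivative $\ln(1+1/\nu)-1/\nu<0$, so this sum is at most its value at $\nu=1$, which is $d$. This completes the proof of (1).

*Sharpness.* Let $D,E$ be standard normal and let $X$ have variance $\sigma^2$, all independent. For $c\in(0,1)$ consider the memoryless source

$$
Y=X+D,\qquad Z=X-cD+\sqrt{1-c^2}\,E .
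$$

The pairs $(X,Y)$ and $(X,Z)$ have the same law. For any one-message protocol from A to B we therefore have $H(K|F,Z^n)=H(K|F,Y^n)\le H(K|\hat K)$. Hence $R_\to(r)=0$.

On the other hand, $\lambda:=\operatorname{Var}(Y|Z)/\operatorname{Var}(Y|X)$ tends to $2+2c$ as $\sigma\to\infty$. By the achievability argument with the terminals exchanged, one message from B achieves $\frac12\log\frac{\nu+\lambda}{1+\nu}$ at a finite communication rate. This tends to $1$ as $\nu\to0$, $\sigma\to\infty$ and $c\to1$. Taking $d$ independent copies of the source completes the proof. ∎

### C. Proof of Theorem 2, Part 1

Fix $\epsilon\in(0,\frac12)$. Every frequency is screened and $S$ is uniformly continuous. So there is a piecewise constant function $\mathbf Q(\omega)$ with $\mathbf 0\preceq\mathbf Q\preceq\mathbf I$ and

$$
\|S_{XY}-\mathbf G\mathbf Q\mathbf H^*\|\le\epsilon\quad\text{for all }\omega .
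$$

Since $S(-\omega)=\overline{S(\omega)}$, we may take $\mathbf Q(-\omega)=\overline{\mathbf Q(\omega)}$ almost everywhere.

Form $\mathbb J$ by passing $\mathbb Z$ through the real filter with frequency response $\sqrt{1-\epsilon}\,\mathbf Q^{1/2}S_Z^{-1/2}$, and adding independent Gaussian noise with spectrum $\mathbf I-(1-\epsilon)\mathbf Q\succeq\epsilon\mathbf I$. Fact 2 applies to $(\mathbb X,\mathbb Y,\mathbb Z,\mathbb J)$. Since $S_{J|Z}=S_{J|XYZ}$, it gives $I(\mathbb X,\mathbb Y;\mathbb J|\mathbb Z)=0$.

Moreover $S_J=\mathbf I$, so the conditional cross-spectrum of $\mathbb X$ and $\mathbb Y$ given $\mathbb J$ is

$$
S_{XY}-(1-\epsilon)\mathbf G\mathbf Q\mathbf H^*=O(\epsilon),
$$

uniformly in $\omega$. The spectra $S_{X|J}\succeq S_{X|Z}$ and $S_{Y|J}\succeq S_{Y|Z}$ are bounded below independently of $\epsilon$. Hence $I(\mathbb X;\mathbb Y|\mathbb J)=O(\epsilon^2)$.

By (3) with $J=J^n$, we get $C_\leftrightarrow=O(\epsilon^2)$. Letting $\epsilon\to0$ finishes the proof. ∎

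## V. Advantage Distillation and Achievability of Theorem 2

The protocol has three stages. The terminals first extract independent complex Gaussian samples near one frequency. They then multiply these samples in groups of $m$. Finally they round the products to bits and apply advantage distillation. We begin with the last stage, which does not require Gaussian sources.

### A. A Second-Moment Test

**Lemma 2.** *Let $(X,Y,Z)$ be a memoryless source on standard Borel alphabets. Suppose that real, zero-mean, square-integrable $f=f(X)$ and $g=g(Y)$ satisfy*

$$
4\,\mathbb E[fg]>\mathbb E\big[(\mathbb E[f+g|Z])^2\big]. \tag{11}
$$

*Then a positive key rate is achievable at a finite communication rate.*

*Proof.* Both sides of (11) are continuous in $L^2$. After truncating and recentering, we may assume that $f$ and $g$ are bounded.

For small $\epsilon>0$, the terminals generate signs $T_A,T_B$ from each sample, using private randomness, with

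$$
\mathbb P[T_A=\pm1|X]=\tfrac12(1\pm\epsilon f),\qquad \mathbb P[T_B=\pm1|Y]=\tfrac12(1\pm\epsilon g).
$$

Let $p_\pm(z)=\mathbb P[T_A=T_B=\pm1|Z=z]$, $c(z)=\mathbb E[fg|Z=z]$ and $s(z)=\mathbb E[f+g|Z=z]$. Then $4p_\pm=1+\epsilon^2c\pm\epsilon s$. Uniformly in $z$,

$$
4\sqrt{p_+p_-}=1+\epsilon^2c-\tfrac12\epsilon^2s^2+O(\epsilon^4).
$$

Each of the two outcomes with $T_A\ne T_B$ has probability $\pi_0=\frac14(1-\epsilon^2\mathbb E[fg])$. By (11), we can fix $\epsilon$ so small that

$$
\pi_1:=\mathbb E\sqrt{p_+(Z)p_-(Z)}>\pi_0>0, \tag{12}
$$

and so that $p_\pm$ are bounded away from zero.

Now use the swapping code of [12]. Group the samples in blocks of length $2k$, and let $u$ be the string of $k$ plus signs followed by $k$ minus signs. Each terminal announces whether its string of signs belongs to $\{u,-u\}$. If both do, write their strings as $K_Au$ and $K_Bu$. Otherwise put $K_A=K_B=0$.

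The blocks form a new memoryless source. Terminal A has $K_A$, terminal B has $K_B$, and the eavesdropper has $Z'$, consisting of $Z^{2k}$ and the two announcements.

Let $\alpha$ be the probability that both terminals accept, and let $h_2$ be the binary entropy function. Since $\mathbb P[K_A\ne K_B]=2\pi_0^{2k}$,

$$
H(K_A|K_B)\le\alpha\,h_2\Big(\frac{2\pi_0^{2k}}{\alpha}\Big)\le2\pi_0^{2k}\log\frac{e}{2\pi_0^{2k}} . \tag{13}
$$

For the eavesdropper, put

$$
q_\pm(z^{2k}):=\mathbb P[K_A=K_B=\pm1\,|\,Z^{2k}=z^{2k}]=\prod_{i\le k}p_\pm(z_i)\prod_{i>k}p_\mp(z_i).
$$

Condition additionally on whether $K_A=K_B$, and use $h_2(x)\ge2\min\{x,1-x\}$. This gives

$$
H(K_A|Z')\ge2\,\mathbb E\min\{q_+,q_-\}=2\,\mathbb E\big[\sqrt{q_+q_-}\,e^{-|\Lambda|/2}\big],\qquad \Lambda:=\ln\frac{q_+}{q_-}.
$$

Under the probability measure with density $\sqrt{q_+q_-}/\pi_1^{2k}$, the $Z_i$ are i.i.d. Under that measure, $\Lambda$ is the difference of two independent, identically distributed sums of $k$ bounded terms. Hence its mean absolute value is $O(\sqrt k)$. Jensen's inequality gives

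$$
H(K_A|Z')\ge2\pi_1^{2k}e^{-O(\sqrt k)} . \tag{14}
$$

By (12)–(14), $H(K_A|Z')>H(K_A|K_B)$ for large $k$. Apply Fact 1 to the new source, with $U_n$ the sequence of values of $K_A$. The tail conditions follow from the Chernoff bound: $K_A$ and $K_B$ take finitely many values, and $\imath_{K_A;Z'}$ is integrable and bounded above. The resulting key rate is positive. ∎

### B. Reduction to a Memoryless Source

Fix a frequency $\omega_0$ and vectors $p\in\mathbb C^{d_X}$, $q\in\mathbb C^{d_Y}$. With all matrices evaluated at $\omega_0$, put

$$
a=\mathbf G^*p,\qquad b=\mathbf H^*q,\qquad c=p^*S_{XY}\,q, \tag{15}
$$

$$
\Sigma=\begin{pmatrix}p^*S_Xp&c\\ \bar c&q^*S_Yq\end{pmatrix},\qquad 
\Gamma=\begin{pmatrix}\|a\|^2&a^*b\\ b^*a&\|b\|^2\end{pmatrix}.
$$

The matrix $\Sigma-\Gamma$ is a compression of the conditional spectrum of $(\mathbb X,\mathbb Y)$ given $\mathbb Z$, so it is positive semidefinite.

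**Lemma 3.** *Suppose that $\sin\omega_0\ne0$ and $c\ne0$, and let $\delta>0$. There is an integer $L$ with the following property. For every $N$, using $NL$ samples and no communication, A can produce $\xi_1,\dots,\xi_N\in\mathbb C$ and B can produce $\eta_1,\dots,\eta_N\in\mathbb C$ for which there exist variables $Z_j^+=(\hat\xi_j,\hat\eta_j)$ satisfying:*

1. *The vectors $(\xi_j,\eta_j,Z_j^+)$ are i.i.d. and circularly symmetric Gaussian.*
2. *The pair $(\xi_j,\eta_j)$ has covariance $\Sigma+\delta\mathbf I$. Its conditional mean given $Z_j^+$ is $Z_j^+$, which has covariance $\Gamma+\delta\mathbf I$.*
3. *$\mathbb Z-(Z_j^+)_{j\le N}-(\xi_j,\eta_j)_{j\le N}$ is a Markov chain.*

*Proof.* See Appendix A. ∎

The next lemma is the step at which the phase matters.

**Lemma 4.** *If $\omega_0$ is nested and not screened, then there are $p$, $q$, an integer $m\ge1$ and a sign $\sigma\in\{\pm1\}$ such that*

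$$
4\sigma\operatorname{Re}(c^m)>\|a\|^{2m}+\|b\|^{2m}+2\sigma\operatorname{Re}\big((a^*b)^m\big). \tag{16}
$$

*Proof.* See Appendix B. ∎

### C. Proof of Theorem 2, Part 2

Take $p,q,m,\sigma$ from Lemma 4. The right side of (16) equals $\|a^{\otimes m}+\sigma b^{\otimes m}\|^2\ge0$, so $c\neq0$.

The inequality is strict and both sides are continuous in the frequency. We may therefore move $\omega_0$ slightly so that $\sin\omega_0\neq0$. We may also choose $\delta>0$ so that (16) still holds with $\|a\|^2$ and $\|b\|^2$ each increased by $\delta$.

Apply Lemma 3 and divide its output into groups of $m$ samples. The groups form a memoryless source, in which the eavesdropper observes $Z^+=(Z_1^+,\dots,Z_m^+)$. Define the zero-mean variables

$$
f=\prod_{j=1}^m\xi_j,\qquad g=\sigma\prod_{j=1}^m\eta_j .
$$

By independence, $\mathbb E[f\bar g]=\sigma c^m$ and $\mathbb E[f+g|Z^+]=\prod_j\hat\xi_j+\sigma\prod_j\hat\eta_j$. Therefore

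$$
\mathbb E\big|\mathbb E[f+g|Z^+]\big|^2=(\|a\|^2+\delta)^m+(\|b\|^2+\delta)^m+2\sigma\operatorname{Re}\big((a^*b)^m\big)<4\operatorname{Re}\mathbb E[f\bar g].
$$

The two ends of this display are the sums of the corresponding sides of (11) for $(\operatorname{Re}f,\operatorname{Re}g)$ and for $(\operatorname{Im}f,\operatorname{Im}g)$. So at least one of these two pairs satisfies (11).

Lemma 2 now gives a positive key rate per group, at a finite communication rate, against an eavesdropper who observes all the $Z_j^+$. The protocol uses only the $(\xi_j,\eta_j)$ and fresh private randomness. Part 3 of Lemma 3 therefore implies

$$
H(K|F,\mathbb Z)\ge H\big(K|F,(Z_j^+)_{j\le N}\big).
$$

Each group uses $mL$ source samples, so the key rate per sample is positive. Running the protocol on a small enough fraction of the samples meets any communication constraint $r>0$. ∎

## VI. Discussion

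Theorem 1 is informative when the key rate is large compared with $d$. Theorem 2 decides whether the key rate vanishes. Neither gives the exact value of $R_\leftrightarrow(r)$ in between, and we have not tried to optimize the rate of the protocol in Section V. That rate can be very small, since the degree $m$ used there grows as the phase of $\kappa$ tends to zero.

The nesting hypothesis cannot be removed from Lemma 4. Take $d_X=d_Y=1$ and $d_Z=2$. Suppose that at some frequency $\mathbf G$ and $\mathbf H$ are unit row vectors with $\mathbf G\mathbf H^*=0.8i$, and that $S_{XY}=0.2$.

By the Cauchy–Schwarz inequality, screening would imply $|S_{XY}|+|\mathbf G\mathbf H^*-S_{XY}|\le1$. This fails, so the frequency is not screened. Yet (16) would require $|2(0.2)^m-(0.8i)^m|>1$, which holds for no $m$.

We do not know whether every such source has positive key capacity. A negative answer would exhibit bound information in a jointly Gaussian source.

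## Appendix A: Proof of Lemma 3

*Step 1: windowed Fourier coefficients.* Let $\mathbb W$ be a real stationary process with absolutely summable covariances $\mathbf R_W(l)$. For $j=1,\dots,N$ put

$$
\zeta_j=L^{-1/2}\sum_{t=(j-1)L+1}^{jL}e^{-i\omega_0t}\,W_t .
$$

Let $e_L=\sum_l\min\{1,|l|/L\}\,\|\mathbf R_W(l)\|$, which tends to $0$ as $L\to\infty$. Counting the pairs of times at each lag gives

$$
\sum_k\big\|\mathbb E[\zeta_j\zeta_k^*]-1\{j=k\}\,S_W(\omega_0)\big\|\le2e_L,
$$

$$
\sum_k\big\|\mathbb E[\zeta_j\zeta_k^\top]\big\|\le e_L+\frac{\sum_l\|\mathbf R_W(l)\|}{L\,|\sin\omega_0|}.
$$

For the term $k=j$ in the second bound, we summed a geometric series with ratio $e^{-2i\omega_0}$ at each fixed lag.

By the Schur test, the covariance of $(\zeta_1,\dots,\zeta_N)$ is $\mathbf I_N\otimes S_W(\omega_0)+o(1)$, and its pseudo-covariance is $o(1)$. Here and below, $o(1)$ refers to the operator norm as $L\to\infty$, uniformly in $N$.

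We apply this to $\mathbb W=(\mathbb X,\mathbb Y)$ and to $\mathbb E[\mathbb W|\mathbb Z]$. The latter has spectrum $S_{WZ}S_Z^{-1}S_{ZW}$, which is in the Wiener class by Wiener's lemma.

Terminal A multiplies each of its coefficients by $p^*$, and terminal B multiplies each of its coefficients by $q^*$. Taking real and imaginary parts, they obtain vectors $x,y\in\mathbb R^{2N}$.

For a complex covariance $\mathbf M$, let $[\mathbf M]$ denote the real covariance of $N$ i.i.d. circularly symmetric vectors with covariance $\mathbf M$. Use the same notation for cross-covariances. We have shown that

$$
\operatorname{Cov}\big((x,y)\big)=[\Sigma]+o(1),\qquad \operatorname{Cov}\big(\mathbb E[(x,y)|\mathbb Z]\big)=[\Gamma]+o(1).
$$

*Step 2: making the samples exactly i.i.d.* The cross-covariance $\mathbb E[xy^\top]$ equals $[c]+o(1)$, and $[c]$ is $|c|/2$ times an orthogonal matrix. For large $L$, the matrix

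$$
\mathbf P=[c]\,\big(\mathbb E[xy^\top]\big)^{-1}
$$

therefore exists and equals $\mathbf I+o(1)$.

Terminal A replaces $x$ by $\mathbf Px$. The cross-covariance is now exactly $[c]$, and the other covariances change by $o(1)$.

For large $L$, each terminal can then add independent Gaussian noise so that the resulting pair $w$ has covariance exactly $[\Sigma+\delta\mathbf I]$. The conditional mean $\hat w=\mathbb E[w|\mathbb Z]$ is unaffected by this noise, and for large $L$ it satisfies $\operatorname{Cov}(\hat w)\preceq[\Gamma+\delta\mathbf I]$. Read $w$ as $(\xi_j,\eta_j)_{j\le N}$.

*Step 3: a stronger, memoryless eavesdropper.* The error $w-\hat w$ is Gaussian and independent of $\mathbb Z$. Its covariance is

$$
\big([\Gamma+\delta\mathbf I]-\operatorname{Cov}(\hat w)\big)+[\Sigma-\Gamma],
$$

a sum of two positive semidefinite matrices.

After enlarging the probability space, write $w-\hat w=e_1+e_2$, where $e_1$ and $e_2$ are Gaussian with these two covariances and $e_1,e_2,\mathbb Z$ are independent. Put $(Z_j^+)_{j\le N}=\hat w+e_1$.

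This vector has covariance $[\Gamma+\delta\mathbf I]$. Moreover $w=(Z_j^+)_{j\le N}+e_2$, where $e_2$ has covariance $[\Sigma-\Gamma]$ and is independent of $\mathbb Z$ and the $Z_j^+$ jointly. All three assertions follow. ∎

## Appendix B: Proof of Lemma 4

Suppose that $\omega_0$ is nested and that (16) fails for all $p,q,m,\sigma$. We show that $\omega_0$ is screened.

Let $\mathcal U$ and $\mathcal V$ be the ranges of $\mathbf G^*$ and $\mathbf H^*$ in $\mathbb C^{d_Z}$. All the conditions involved are symmetric in the two terminals, so we may assume $\mathcal V\subseteq\mathcal U$.

*Degree one.* The failure of (16) for $m=1$ and $\sigma=1$ says that

$$
4\operatorname{Re}(p^*S_{XY}q)\le\|\mathbf G^*p+\mathbf H^*q\|^2\quad\text{for all }p,q .
$$

If $\mathbf G^*p=0$, replacing $p$ by large complex multiples shows that $p^*S_{XY}=0$. Similarly, $\mathbf H^*q=0$ implies $S_{XY}q=0$.

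So $c$ in (15) depends only on $a\in\mathcal U$ and $b\in\mathcal V$. Write $c=a^*\mathbf Mb$, with $\mathbf M\colon\mathcal V\to\mathcal U$ linear. Then

$$
4\operatorname{Re}(a^*\mathbf Mb)\le\|a+b\|^2\quad\text{for all }a\in\mathcal U,\ b\in\mathcal V. \tag{17}
$$

*Higher degrees.* Let $b\in\mathcal V$. Since $\mathcal V\subseteq\mathcal U$, we may take $a=b$. With $\sigma=-1$, the right side of (16) vanishes. Hence $c=b^*\mathbf Mb$ satisfies $\operatorname{Re}(c^m)\ge0$ for every $m\ge1$.

This forces $c$ to be real and nonnegative. Otherwise $\theta=|\arg c|$ lies in $(0,\pi]$, and the least $m$ with $m\theta>\pi/2$ has $m\theta\le\pi$, so that $\operatorname{Re}(c^m)<0$.

Let $\mathbf M_0$ be $\mathbf M$ followed by the orthogonal projection onto $\mathcal V$. We have shown that $b^*\mathbf M_0b\ge0$ for all $b\in\mathcal V$. Thus $\mathbf M_0$ is Hermitian and positive semidefinite on $\mathcal V$.

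*Construction of $\mathbf Q$.* Substituting $a=2\mathbf Mb-b\in\mathcal U$ in (17) gives

$$
\|\mathbf Mb\|^2\le b^*\mathbf M_0b\quad\text{for all }b\in\mathcal V .
$$

Hence $\mathbf M$ vanishes on the kernel of $\mathbf M_0$, and $\mathbf M(\mathbf M_0^+)^{1/2}$ is a contraction. Define

$$
\mathbf Q=\mathbf M\mathbf M_0^+\mathbf M^*
$$

on $\mathcal U$, and extend it by zero on $\mathcal U^\perp$. Then $\mathbf 0\preceq\mathbf Q\preceq\mathbf I$.

For $b\in\mathcal V$ we have $\mathbf M^*b=\mathbf M_0b$, and so $\mathbf Qb=\mathbf M\mathbf M_0^+\mathbf M_0b=\mathbf Mb$. Therefore

$$
p^*S_{XY}q=a^*\mathbf Qb=p^*\mathbf G\mathbf Q\mathbf H^*q\quad\text{for all }p,q,
$$

and $\omega_0$ is screened. ∎
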